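\documentclass[11pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{mathpazo,amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{convention}{Convention}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\overline{\mathcal{M}}}
\newcommand{\jw}{\mathfrak{j}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ep}{\epsilon}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\br}[1]{\left\langle#1\right\rangle}

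\begin{document}

\title[The LG/CY correspondence for the mirror quintic]{A short proof of the
Landau--Ginzburg/Calabi--Yau correspondence for the mirror quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the genus--zero Landau--Ginzburg/Calabi--Yau
correspondence for the mirror quintic, a theorem of Priddis and Shoemaker.
After passing to the maximal group of diagonal symmetries, a count of degrees
forces a quartic relation in each of the two quantum rings. This relation
forces both $J$--functions to satisfy the same differential system. Beyond the
classical rings, the enumerative input is one four--point $5$--spin number and
the fact that two points lie on one line. No mirror theorem is assumed.
\end{abstract}

\maketitle

The Landau--Ginzburg/Calabi--Yau (LG/CY) correspondence compares two
curve--counting theories built from one polynomial: the
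Fan--Jarvis--Ruan--Witten (FJRW) theory of its singularity (\cite{FJR}) and the
Gromov--Witten (GW) theory of its projective hypersurface. In genus zero each
theory is encoded by a Lagrangian cone $\sL$ in a symplectic space $\sV$. The
two cones should agree after analytic continuation and a linear symplectic
transformation.

\subsection{The quintic}
Let $W=x_1^5+\dots+x_5^5$ and $M=\{W=0\}\subset\PP^4$. Chiodo and Ruan
(\cite{ChR}) proved the correspondence for $M$ by computing both sides. The GW
side is Givental's mirror theorem (\cite{G1}), which rests on torus
localization. The FJRW side is obtained from a twisted theory by
Grothendieck--Riemann--Roch and quantization. A Mellin--Barnes integral then
connects the two resulting series.

\subsection{The mirror quintic}
Let $\zeta=e^{2\pi i/5}$, let $G_{max}=\mu_5^5$ be the group of diagonal
symmetries of $W$, and let $\jw=(\zeta,\dots,\zeta)$. Put
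$G=G_{max}\cap\SL_5$ and $\bar G=G/\langle\jw\rangle$. The mirror quintic is
the orbifold $\cW=[M/\bar G]$. Our subject is the main theorem of Priddis and
Shoemaker (\cite{PS}), which concerns the \emph{small slices} of the two cones
(Definition~\ref{d:small}).

\begin{theorem}[= Theorem~\ref{t:main}]
There is a degree--preserving symplectic isomorphism
$\UU:\sV^{(W,G)}\to\sV^{\cW}$, with coefficients in $\CC[z,z^{-1}]$, which
carries the small slice of $\sL^{(W,G)}$ onto the analytic continuation of the
small slice of $\sL^{\cW}$.
\end{theorem}

The proof in \cite{PS} follows the plan of \cite{ChR}. It takes the GW side
from the localization computation of Lee and Shoemaker (\cite{LSh}), and it
treats the continuation and the symplectic property block by block. Lee,
Priddis and Shoemaker (\cite{LPS}) later derived the correspondence for Fermat
polynomials from the crepant transformation conjecture, using twisted theories
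and quantum Serre duality. Ross and Ruan (\cite{RR}) obtained LG mirror
theorems by localization on graph spaces. A recent preprint of Chang, Chao and
Fan (\cite{CCF}) states an all--genus correspondence for diagonal quotients,
based on localization for mixed--spin--P fields.

\subsection{The method}
We use no localization, twisted theory or contour integral, and we treat the
two sides by a single argument. Replacing $G$ by $G_{max}$ enlarges each theory
to one whose quantum ring is generated by five classes of degree $1/5$. In
degree $4/5$ there is so little room that these classes must satisfy a relation
(Lemma~\ref{l:relation}). Up to rescaling, the relation and one commutator show
that the $J$--function satisfies the differential equations of the integrals
\[
\int e^{(s_1x_1+\dots+s_5x_5-W+t\,x_1\cdots x_5)/z}\,dx
\]
(Theorem~\ref{t:mirror}). The LG solution lives near $t=0$ and the CY solution
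near $t=\infty$. We define $\UU$ by evaluating the continued CY solution at
$t=0$, and a second count of degrees shows that it is symplectic up to a
scalar. The explicit series of \cite{LSh,PS} are not needed, but we recover
them in Section~\ref{ss:explicit}.

The closest earlier work is that of Iritani, Milanov, Ruan and Shen
(\cite{IMRS}). They prove the correspondence for $G_{max}$, in all genera, by
identifying both theories with the twisted de Rham cohomology of the
deformations of $W$. The use of the maximal quotient and of its generators of
low degree comes from their work, and the statements of
Theorems~\ref{t:mirror} and~\ref{t:U} are in substance contained in it. The
idea of recovering such a theory from associativity and a few invariants
appears in \cite{ST,KS,SZ} for elliptic orbifold lines and in \cite{HLSW} on
the LG side. Our contribution is the direct argument of
Sections~\ref{s:mirror} and~\ref{s:corr}. We use no theorem from any of these
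papers. We rely only on the foundations of the two theories, recalled in
Sections~\ref{s:LG}--\ref{s:formal}.

\begin{convention}
All invariants have genus zero and all degrees are complex degrees. Let
$e_1,\dots,e_5$ be the standard basis of $\ZZ^5$ and $\be=e_1+\dots+e_5$. For
$a\in\ZZ^5$ write $|a|=\sum a_k$ and
$\zeta^a=(\zeta^{a_1},\dots,\zeta^{a_5})$. Let $[a]$ be the class of $a$ in
\[
\Gamma:=G_{max}/\langle\jw\rangle=\ZZ^5/(5\ZZ^5+\ZZ\be).
\]
\end{convention}

\section{LG theory}\label{s:LG}

\subsection{State space}
The FJRW state space $\sH^{\LG}$ of $(W,G_{max})$ has only narrow sectors. It
has a basis $\phi_a$ indexed by $a\in B:=\{0,1,2,3\}^5$, where $\phi_a$ spans
the sector of $\jw\zeta^a$. The unit is $\phi_0$, and
\[
\deg\phi_a=|a|/5,\qquad (\phi_a,\phi_b)=\delta_{a+b,3\be}.
\]
Put $\ep_k=\phi_{e_k}$, and set $\phi_a=0$ if some $a_k=4$. Since
$\jw\zeta^a\in G$ exactly when $5$ divides $|a|$, the narrow state space of
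$(W,G)$ is the part of $\sH^{\LG}$ of integer degree. As in \cite{PS}, the
theory of $(W,G)$ means the theory on this space.

\subsection{FJRW invariants}
A $W$--curve carries five fifth roots of $\omega_{\log}$. Suppose the genus is
zero and the markings are narrow. The fifth power of a section of one of the
roots vanishes at every marking, so it is a section of the dualizing sheaf of
the coarse curve, and hence zero. Thus the concavity axiom
\cite[Theorem~4.1.8]{FJR} applies. The roots are determined by their
multiplicities, so for either group a nonempty moduli space has coarse space
$\cM_{0,n}$. The invariants for both $G$ and $G_{max}$ are therefore
\begin{equation}\label{e:fjrw}
\br{\psi^{l_1}\phi_{a^1},\dots,\psi^{l_n}\phi_{a^n}}
=\int_{\cM_{0,n}}\prod_{i=1}^n\psi_i^{l_i}\prod_{k=1}^5 w(a^1_k,\dots,a^n_k).
\end{equation}
Here $w(m_1,\dots,m_n)$ is Witten's $5$--spin class, the top Chern class of the
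dual of $R^1\pi_*$ of the universal root. It has degree $(\sum m_i-3)/5$,
vanishes if this is not an integer, and equals $1$ if this is zero. Moreover
$\int w(1,1,3,3)=1/5$ (see \cite[\S0.6]{PPZ}).

It follows that a nonzero invariant satisfies
\begin{equation}\label{e:selLG}
a^1+\dots+a^n\equiv3\be\pmod 5 .
\end{equation}
It also follows that the classical ring, defined by the three--point
invariants, is $\CC[\ep_1,\dots,\ep_5]/(\ep_1^4,\dots,\ep_5^4)$ with
$\ep^a=\phi_a$, and that
\begin{equation}\label{e:LGinv}
\br{\ep_5,\phi_{3e_5},\ep_5,\phi_{3\be}}=\tfrac15,\qquad
\br{\ep_1,\phi_{e_2+e_3+e_4},\ep_5,\phi_{3\be}}=0.
\end{equation}

\section{Gromov--Witten theory of the mirror quintic and its quotient}
\label{s:GW}

\subsection{State space}
Let $\cX=[M/\Gamma]$. The functions $y_k=x_k^5$ identify its coarse space with
$\PP^3=\{\sum y_k=0\}\subset\PP^4$, and $\cX$ is obtained from $\PP^3$ by taking
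fifth roots along the five planes $D_k=\{y_k=0\}$. Let $h$ be the hyperplane
class of $\PP^3$. Thus $h=5H$, where $H$ is the hyperplane class in the
coordinates $x_k$. We measure degrees of curves by $h$.

The components $\cX_a$ of the inertia stack are indexed by the
$a\in\{0,\dots,4\}^5$ with at most three nonzero entries. The component $\cX_a$
has age $|a|/5$ and coarse space $\bigcap_{a_k\ne0}D_k$. Let $\phi_a$ be its
fundamental class, and set $\phi_a=0$ if $a$ has more than three nonzero
entries. Again put $\ep_k=\phi_{e_k}$. The classes $h^j\phi_a$ with
$0\le j\le\dim\cX_a$ form a basis of $\sH^{\CY}:=H^*_{CR}(\cX)$, and
\[
\deg h^j\phi_a=j+|a|/5,\qquad (1,h^3)=1,\qquad(\phi_{4e_k},h^2\ep_k)=\tfrac15 .
\]

The classical ring is the Chen--Ruan ring (\cite{CR,FG}). The obstruction
bundle for the product $\phi_a\phi_b$ has rank $\#\{k:a_k+b_k>5\}$. When this
is zero, the product is the class of $\cX_a\cap\cX_b$ in the sector
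$a+b \bmod 5$. Hence $\ep^a=\phi_a$ for $a\in\{0,\dots,4\}^5$ and
$\ep_k^5=h/5$. In particular the $\ep_k$ generate this ring.

\subsection{Gromov--Witten invariants}
We use the invariants of \cite{AGV}. On a curve of degree $d$ with markings in
the sectors $a^1,\dots,a^n$, the fifth root of $\mathcal O(D_k)$ has degree
$d/5$ and ages $a^i_k/5$. Therefore
\begin{equation}\label{e:selCY}
a^1+\dots+a^n\equiv d\,\be\pmod5 .
\end{equation}
As in \cite{PS}, the theory of $\cW$ means the theory on
$H^{even}_{CR}(\cW)$.

\begin{lemma}\label{l:cover}
Pullback along $\cW\to\cX$ identifies the part of $\sH^{\CY}$ of integer degree
with $H^{even}_{CR}(\cW)$. It multiplies the pairing and all invariants by $5$.
\end{lemma}

\begin{proof}
The inertia stack of $\cW$ lies over the $\cX_a$ with $5\mid|a|$. The preimage
of such a component is $\cW$, or a quotient of a smooth plane curve, or a
quotient of five points which $\bar G$ permutes transitively. In each case its
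even cohomology is spanned by powers of $h$.

The map $\cW\to\cX$ is a torsor under $\Gamma/\bar G\cong\mu_5$, which gives the
claim about the pairing. Pull this torsor back along a genus--zero stable map
with markings in the above sectors. It has no monodromy at the markings. Since
the dual graph is a tree, it has none at the nodes, and so it is trivial. Hence
the moduli space of maps to $\cW$ is \'etale of degree $5$ over that of such
maps to $\cX$. The obstruction theory and the $\psi$--classes pull back.
\end{proof}

\begin{lemma}\label{l:lines}
With subscripts denoting degree, $\br{\ep_5,\phi_{3e_5},\ep_5,h^3}_0=0$ and
\[
\br{\ep_1,\phi_{e_2+e_3+e_4},h^2\ep_5}_1
=\br{\ep_1,\phi_{e_2+e_3+e_4},\ep_5,h^3}_1=1 .
\]
\end{lemma}

\begin{proof}
The first invariant vanishes because $h^3=0$ on $D_5$. For the other two, the
last evaluation map takes values in $D_5$, respectively $\PP^3$, and the
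virtual dimension is $2$, respectively $3$. Consider its fiber over a general
point $p'$.

The second marking maps to the point $p=D_2\cap D_3\cap D_4$, so the image curve
is the line $\ell$ through $p$ and $p'$. This line lies in no $D_k$. The
markings must map to $\ell\cap D_1$, $p$, $\ell\cap D_5$ and, in the
four--point case, $p'$. These points are distinct, so no component is
contracted. The line meets each $D_k$ transversally at a marking, so it has a
unique lift $f$ to $\cX$. This lift has the required sectors and no
automorphisms. It also has no first--order deformations in the fiber: the
pointed line has none, and $f^*T\cX\to f^*T\PP^3$ is an injective map of
sheaves.

Thus the evaluation map is an isomorphism over a dense open set. There the
moduli space is smooth of the expected dimension. The virtual class therefore
pushes forward to $[D_5]$, respectively $[\PP^3]$.
\end{proof}

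\section{Givental formalism and the small slice}\label{s:formal}

Consider any of the four theories, with state space $\sH$, unit $1$ and dual
bases $\beta_i,\beta^i$. On $\sV=\sH((z^{-1}))$ put
\[
\{f,g\}:=(f(-z),g(z)).
\]
The symplectic form is $\Res_{z=0}\{f,g\}$, and the cone $\sL\subset\sV$ is the
graph of the differential of the descendant potential. At a point $\bv\in\sH$,
the quantum product and the operator $T=T(\bv,z)$ are defined by
\[
\alpha\star\beta=\sum_{n,i}\frac1{n!}
 \br{\alpha,\beta,\bv,\dots,\bv,\beta_i}\beta^i,\qquad
T\alpha=\alpha+\sum_{n,i}\frac1{n!}
 \br{\alpha,\bv,\dots,\bv,\frac{\beta_i}{z-\psi}}\beta^i .
\]
Here $\bv$ is inserted $n$ times, and GW invariants are summed over the degree.
Thus $T\alpha$ is the derivative of Givental's $J$--function in the direction
$\alpha$.

Both kinds of theory satisfy the string, dilaton and topological recursion
equations (\cite{FJR,Ts}). We use their standard consequences (\cite{G2}). The
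product $\star$ is commutative and associative,
\begin{equation}\label{e:T}
z\partial_\alpha T\beta=T(\alpha\star\beta),\qquad
\{T\alpha,T\beta\}=(\alpha,\beta),\qquad
T1=J/z=1+\bv/z+O(z^{-2}),
\end{equation}
and the tangent space to $\sL$ at $J(\bv,-z)$ is $T(\bv,-z)\sH[z]$.

\subsection{The small slice}
For a parameter $\tau$, put
\[
\xi=\phi_{\be},\quad u=\tau\quad(\LG),\qquad\qquad
\xi=h,\quad u=e^{\tau}\quad(\CY).
\]
Note that $\phi_\be$ spans the sector of $\jw^2$.

\begin{definition}[\cite{PS}]\label{d:small}
The \emph{small slice} of $\sL$ is the family of rulings
$z\,T(\tau\xi,-z)\sH[z]$, parametrized by $\tau$. On the CY side the Novikov
variable is set equal to $1$.
\end{definition}

\subsection{Gradings}
From now on $\sH$ is $\sH^{\LG}$ or $\sH^{\CY}$, and
\[
\bv=\tau\xi+r_1\ep_1+\dots+r_5\ep_5 .
\]
Let $R=\CC[[u]]$ and $K=\CC((u))$, and let a prime denote $\partial/\partial\tau$.
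On the LG side $\star$ and $T$ are power series in $u$, $r$ and $z^{-1}$. On
the CY side the divisor equation gives the same for $\star$ and
$e^{-\tau h/z}T$, with $u$ recording the degree of curves.

Give $\tau$ and $u$ degree $0$, each $r_k$ degree $4/5$, and $z$ degree $1$.
Define the \emph{charge} of a class in the sector labelled $a$ to be
$[a]\in\Gamma$. Give $r_k$ charge $-[e_k]$, and give $\tau,u,z$ charge $0$. By
the dimension formula and the rules \eqref{e:selLG} and \eqref{e:selCY}, both
$\star$ and $T$ preserve degree and charge. In particular $\star$ is polynomial
in $r$. At $u=0$ the same rules show that charge is preserved even in
$(\ZZ/5)^5$.

By \eqref{e:fjrw} and Lemma~\ref{l:cover}, the operators $T(\tau\xi,z)$ of
$(W,G)$ and $\cW$ are the restrictions of those of $(W,G_{max})$ and $\cX$ to
the parts of integer degree. It will therefore suffice to compare the two
larger theories.

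\section{The mirror theorem}\label{s:mirror}

Every statement in this section applies to both sides. Let $P_k$ be the fourth
quantum power of $\ep_k$, and let $Q_k$ be the quantum product of the four
$\ep_j$ with $j\ne k$.

\begin{lemma}\label{l:relation}
The elements $P_k$ and $Q_k$ are linearly independent over $K$. There are
$\lambda\in R^\times$ and $t\in K$ such that
\[
r_k\cdot1=\lambda^5\,(5P_k-t\,Q_k)\qquad(1\le k\le5).
\]
On the LG side $\lambda(0)=1$ and $t\in uR$. On the CY side $\lambda(0)=-1$ and
$t\in u^{-1}+R$.
\end{lemma}

\begin{proof}
Suppose that $a\neq b$ in $\{0,\dots,4\}^5$ satisfy $[a]=[b]$ and
$|a|=|b|\le4$. For some $1\le m\le4$, each $b_k-a_k$ equals $m$ or $m-5$. These
differences sum to zero, so the second value occurs $m$ times. Hence
$|a|\ge m(5-m)\ge 4$, which forces $\{a,b\}=\{4e_k,\be-e_k\}$ for some $k$. Of
these two vectors, only $\be-e_k$ labels an LG sector and only $4e_k$ labels a
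CY sector. So a basis vector of degree less than $1$ is determined by its degree
and charge.

It follows that for $|a|\le3$ the quantum monomial $\ep^{\star a}$ is $\phi_a$
times an element of $1+uR$. It also follows that $P_5$ and $Q_5$ lie in
$R\eta\oplus Rr_5$, where $\eta=\phi_{\be-e_5}$ on the LG side and
$\eta=\phi_{4e_5}$ on the CY side. The classical rings, together with
\eqref{e:LGinv} and Lemma~\ref{l:lines}, give
\begin{equation}\label{e:leading}
\begin{aligned}
P_5&=r_5/5+O(u), & Q_5&=\eta+O(u) &&(\LG),\\
P_5&=\eta+O(u), & u^{-1}Q_5&=5\eta+r_5+O(u) &&(\CY).
\end{aligned}
\end{equation}
Each line is a basis of $R\eta\oplus Rr_5$. In these bases $r_5$ has
coordinates $(5,0)+O(u)$ and $(-5,1)+O(u)$ respectively. This proves the lemma
for $k=5$. Permuting the variables $x_k$ gives the other cases, with the same
$\lambda$ and $t$.
\end{proof}

Put $r_k=\lambda s_k$, and take $\tau,s_1,\dots,s_5$ as independent variables.
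On $N=\sH\otimes R[s,z]$ and on $N\otimes_RK$ define
\[
X_k=z\frac{\partial}{\partial s_k}+\lambda\,\ep_k\star,\qquad
\nabla=z\frac{\partial}{\partial\tau}+\bv'\star .
\]
By \eqref{e:T}, the invertible operator $T$ transforms these into
$z\partial_{s_k}$ and $z\partial_\tau$. So they commute with one another. Write
$X^a=\prod X_k^{a_k}$. The element $X^a1$ has degree $|a|/5$ and charge $[a]$,
and it is congruent to $\lambda(0)^{|a|}\ep^a$ modulo $(u,s,z)$.

Choose a set $A\subset\ZZ_{\ge0}^5$ such that the classical monomials $\ep^a$,
$a\in A$, form a basis of $\sH$. The determinant of the map
$\ep^a\mapsto X^a1$ has degree zero, so it lies in $R$, and it is $\pm1$ at
$u=0$. Therefore
\begin{equation}\label{e:basis}
\{X^a1\}_{a\in A}\ \text{ is a basis of $N$ over $R[s,z]$.}
\end{equation}

\begin{theorem}[Mirror theorem]\label{t:mirror}
On the LG side $t=u+O(u^2)$, so on both sides $t$ may replace $\tau$ as a
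variable. There is $\mu\in R$, with $\mu=1+O(u)$ on the LG side and
$\mu=u+O(u^2)$ on the CY side, such that $I:=\mu\,T(\bv,z)1$ satisfies
\[
s_kI=\bigl(5(z\partial_{s_k})^4-t\,(z\partial_s)^{\be-e_k}\bigr)I,\qquad
z\partial_tI=(z\partial_s)^{\be}I .
\]
\end{theorem}

\begin{proof}
Let $F_k=5X_k^4-tX^{\be-e_k}-s_k$. Quantum products of at most three $\ep_j$ do
not depend on $s$, so $X_k^41=\lambda^4P_k$ and $X^{\be-e_k}1=\lambda^4Q_k$.
Lemma~\ref{l:relation} now says that $F_k1=0$. This is the first equation.

For every polynomial $p\in K[X_1,\dots,X_5,z]$ we obtain
\begin{equation}\label{e:comm}
F_k\,p1=[F_k,p]\,1=z\frac{\partial p}{\partial X_k}\,1 .
\end{equation}
Hence $K[X,z]1$ is stable under each $s_k$, and by \eqref{e:basis} it is all of
$N\otimes_RK$.

Now consider $E=\nabla-t'X^{\be}$. Since $E1$ has degree $1$ and charge $0$, we
can write
\[
E1=\Bigl(\alpha_0X^{\be}+\sum_k\alpha_kX_k^5+\gamma z\Bigr)1,
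\qquad\alpha_0,\dots,\alpha_5,\gamma\in K .
\]
The operator $E$ commutes with $F_k$, because $[\nabla,F_k]=-zt'X^{\be-e_k}$
and $[X^{\be},F_k]=-zX^{\be-e_k}$. So \eqref{e:comm} gives
\[
0=F_kE1=z\lambda^4(\alpha_0Q_k+5\alpha_kP_k).
\]
By Lemma~\ref{l:relation} all the $\alpha_i$ vanish, and $E1=\gamma z$. Written
out using $X^{\be}1=X_5(\lambda^4Q_5)$, this says
\[
\xi+\lambda'\sum_ks_k\ep_k
=t'\lambda^5\Bigl(\ep_5\star Q_5+z\frac{\partial Q_5}{\partial r_5}\Bigr)
+\gamma z .
\]
On the LG side, setting $u=s=z=0$ gives $t'(0)=1$. On both sides, the
coefficient of $z$ gives $\gamma=-t'\lambda^5\,\partial Q_5/\partial r_5$. This
lies in $R$ on the LG side, and by \eqref{e:leading} it lies in $-1+uR$ on the
CY side. So $\mu'=-\gamma\mu$ has a solution of the stated form. Then
$E(\mu1)=0$, which is the second equation.
\end{proof}

For $a\in\ZZ_{\ge0}^5$ define
\[
I_a(t,z):=(z\partial_s)^aI\big|_{s=0}=\mu\,T(\tau\xi,z)\bigl(X^a1|_{s=0}\bigr).
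\]
It takes values in the part of $\sH[z,z^{-1}]$ of degree $|a|/5$, which is
finite--dimensional. Applying $(z\partial_s)^a$ to the equations of the theorem
gives
\begin{equation}\label{e:system}
I_{a+\be}=z\partial_tI_a,\qquad
5I_{a+4e_k}=t\,I_{a+\be-e_k}+a_kz\,I_{a-e_k}.
\end{equation}
We also record the initial values. For $a\in\{0,\dots,4\}^5$, the element
$X^a1|_{u=s=0}$ has degree $|a|/5$ and charge $a$ in $(\ZZ/5)^5$. It is
therefore a constant multiple of $\phi_a$, and
\begin{equation}\label{e:initial}
X^a1|_{u=s=0}=\lambda(0)^{|a|}\phi_a .
\end{equation}

\section{The LG/CY correspondence}\label{s:corr}

\subsection{Analytic continuation}
So far $I_a^{\LG}$ is a formal power series in $t$, and $I_a^{\CY}$ is
$t^{-1-h/z}$ times a formal power series in $1/t$. Fix a branch of $\log t$.

\begin{lemma}\label{l:conv}
The series $I_a^{\LG}$ converge for $|t|<5$ and the series $I_a^{\CY}$ for
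$|t|>5$. They continue analytically along every path in $\CC$ avoiding
$t^5=5^5$. For small $u$, the series $\tau(t)$ and $T(\tau\xi,z)$ converge, and
the $I_a(t,z)$ span $T(\tau\xi,z)\sH[z]$ over $\CC[z]$.
\end{lemma}

\begin{proof}
Replacing $a$ by $a+e_k$ in the second equation of \eqref{e:system} gives
\begin{equation}\label{e:shift}
5I_{a+5e_k}=z(t\partial_t+a_k+1)I_a .
\end{equation}
Computing $I_{a+5\be}$ in two ways, we find
\[
5^5\partial_t^5I_a=\prod_{k=1}^5(t\partial_t+a_k+1)\,I_a .
\]
This equation is singular only at $t^5=5^5$ and at $\infty$, where the
singularity is regular. Formal solutions at ordinary and at regular singular
points converge, which proves the first two assertions. Since
$I_0=\mu(1+\tau\xi/z+O(z^{-2}))$, the series $\mu$ and $\tau$ converge as well.
Thus $u$ is an analytic coordinate at $t=0$, respectively $t=\infty$.

The rest is the usual Birkhoff factorization (compare \cite{CG}), which here is
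Gaussian elimination. The map $\ep^a\mapsto\mu^{-1}I_a$, $a\in A$, equals $TC$,
where $C\ep^a=X^a1|_{s=0}$. By \eqref{e:basis}, $C$ is invertible over $R[z]$.
On the CY side, multiply $TC$ on the left by $e^{-\tau h/z}$ to remove the
logarithms. By homogeneity we may set $z=1$. With $\sH$ decomposed by degree,
the first factor is then block unipotent and $C$ is block triangular in the
opposite direction. Elimination expresses both factors rationally in the
entries of their product, with denominators that are nonzero at $u=0$. So both
factors converge, and $C$ is invertible over $\CC[z]$ for small $u$. Hence the
$I_a$ with $a\in A$ span $T\sH[z]$. The other $I_a$ lie in $T\sH[z]$ by
definition.
\end{proof}

\subsection{The symplectic transformation}
Fix any path from the region $|t|>5$ to $t=0$ which avoids $t^5=5^5$, and let
$\tilde I_a$ be the continuation of $I_a^{\CY}$ along it. Define a
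$\CC[z,z^{-1}]$--linear, degree--preserving map
\[
\UU_0:\sH^{\LG}[z,z^{-1}]\to\sH^{\CY}[z,z^{-1}],\qquad
\UU_0\,\phi_a:=\tilde I_a(0,z)\quad(a\in B).
\]

\begin{theorem}\label{t:U}
The map $\UU_0$ is the unique $\CC[z,z^{-1}]$--linear map with
$\UU_0I_a^{\LG}=\tilde I_a$ for all $a$. It is invertible, and there is a
constant $c\ne0$ such that $\{\UU_0f,\UU_0g\}=c\,\{f,g\}$ for all $f,g$.
\end{theorem}

\begin{proof}
By \eqref{e:initial}, $I^{\LG}_a(0,z)=\phi_a$ for $a\in B$. This gives
uniqueness. The differences $\Delta_a=\UU_0I_a^{\LG}-\tilde I_a$ are
holomorphic at $t=0$ and satisfy \eqref{e:system}. They vanish at $t=0$ for
$a\in B$. By the second equation of \eqref{e:system} and induction on $|a|$,
they vanish there for all $a$. By the first equation, so do all their
derivatives. Hence $\Delta_a=0$.

The image of $\UU_0$ thus contains $\tilde I_a(t,z)$ for $t$ near $0$.
Continuing back along the path, it contains $I^{\CY}_a(t,z)$ for large $t$. By
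Lemma~\ref{l:conv}, $\UU_0$ is surjective.

On either side, \eqref{e:T} gives
\[
\{I,(z\partial_s)^bI\}=\mu^2\,(1,X^b1).
\]
This is a polynomial in $s$ and $z$, homogeneous of degree $|b|/5-3$. For
$b\in B$ it therefore vanishes unless $b=3\be$, and in that case it depends
only on $t$. These statements concern each coefficient in $s$ separately, so
they persist under analytic continuation. Put $\Phi=I^{\LG}|_{t=0}$ and
$\Phi_b=(z\partial_s)^b\Phi=\phi_b+O(s)$. By the first paragraph, $\UU_0\Phi$
is the value at $t=0$ of the continuation of $I^{\CY}$. So for some constant
$c$,
\[
\{\Phi,\Phi_b\}=\delta_{b,3\be},\qquad
\{\UU_0\Phi,\UU_0\Phi_b\}=c\,\delta_{b,3\be}\qquad(b\in B).
\]
The $\Phi_b$ with $b\in B$ form a basis over $\CC[z,z^{-1}][[s]]$. Hence
$\{\UU_0\Phi,\UU_0g\}=c\{\Phi,g\}$ for every $g\in\sH^{\LG}[z,z^{-1}]$. The
Taylor coefficients of $\Phi$ span $\sH^{\LG}[z,z^{-1}]$ over $\CC[z,z^{-1}]$,
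so $\Phi$ may be replaced by any $f$. Finally $c\neq0$ because $\UU_0$ is
surjective, and then $\UU_0$ is injective because the pairing is nondegenerate.
\end{proof}

\subsection{The main theorem}
Since $\UU_0$ preserves degree, it restricts to an isomorphism between the
parts of integer degree. Replace $z$ by $-z$ in the matrix of this restriction,
and multiply by $(5c)^{-1/2}$. This defines
\[
\UU:\sV^{(W,G)}\to\sV^{\cW}.
\]

\begin{theorem}\label{t:main}
The map $\UU$ is a degree--preserving symplectic isomorphism with coefficients
in $\CC[z,z^{-1}]$. It carries the small slice of $\sL^{(W,G)}$ onto the
analytic continuation, along the chosen path, of the small slice of
$\sL^{\cW}$.
\end{theorem}

\begin{proof}
The pairing of $\cW$ is $5$ times that of $\cX$, so the first assertion follows
from Theorem~\ref{t:U}.

Take the part of integer degree in Lemma~\ref{l:conv}. For both $(W,G)$ and
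$\cW$, it says that the member of the small slice at $\tau(t)$ is the
$z\CC[z]$--span of the $I_a(t,-z)$ with $5\mid|a|$. In each degree this is a
holomorphic map from the $t$--line to a Grassmannian. Continuing the generators
continues this map, since a meromorphic map from a curve to a Grassmannian is
holomorphic. By Theorem~\ref{t:U}, $\UU$ sends the generators for $(W,G)$ to
$(5c)^{-1/2}$ times the continued generators for $\cW$.
\end{proof}

\subsection{Explicit formulas}\label{ss:explicit}
The proof is complete. To compare $\UU$ with the transformation of \cite{PS},
we now solve \eqref{e:system}. Let $a\in\{0,\dots,4\}^5$, read subscripts of
$\phi$ modulo $5$, and let each index $b$ below be congruent to its upper limit
modulo $\ZZ$.

By \eqref{e:system}, the $m$th derivative of $I^{\LG}_a$ at $t=0$ is
$z^{-m}I^{\LG}_{a+m\be}(0,z)$. Evaluating this by \eqref{e:shift} and
\eqref{e:initial} gives
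\[
I_a^{\LG}=\sum_{m\ge0}\frac{t^m}{m!\,z^m}
\Bigl(\prod_{k=1}^5\ \prod_{0<b<(a_k+m+1)/5}bz\Bigr)\phi_{a+m\be}.
\]
On the other side write $I_n^{\CY}=(-1)^{|n|}\sum_mt^{-1-m-5H/z}C_{n,m}$ for
$n\in\ZZ^5_{\ge0}$. The same three equations give $C_{a,0}=\phi_a$ and
\[
C_{n+\be,m+1}=(5H+(m+1)z)\,C_{n,m},\qquad
C_{n+5e_k,m}=\bigl(H+\tfrac{m-n_k}{5}z\bigr)C_{n,m}.
\]
Use the second relation to raise each $a_k$ until it lies between $m$ and
$m+4$, and then use the first relation $m$ times. The result is
\[
I_a^{\CY}=(-1)^{|a|}\sum_{m\ge0}t^{-1-m-5H/z}\,
\frac{\prod_{j=1}^m(5H+jz)}{\prod_{k=1}^5\prod_{0<b\le(m-a_k)/5}(H+bz)}\,
\phi_{a-m\be}.
\]

In the notation of \cite{PS}, with $q=t^{-5}$, the functions $zI_a^{\LG}$ and
$(-1)^{|a|}tzI_a^{\CY}$ are $I^{(W,G)}_{\jw\zeta^a}$ and $I^{\cW}_{\zeta^a}$,
whenever the latter are defined. The sectors of $\cW$ of age at most one have
$a\in B$, except for the permutations of $(0,0,0,1,4)$. For this vector
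\eqref{e:system} gives $I_{(0,0,0,1,4)}=\frac t5I_{(1,1,1,2,0)}$. This explains
the two factors $t/5$ and $t^2/25$ with which \cite{PS} matches the
$I$--functions. For the same path, the transformation determined by that
matching is $5\UU_0$ in integer degrees, followed by $-1$ on the twisted
sectors of $\cW$. This sign preserves the pairing. It also preserves the small
slice, because the twisted sectors are those of nonzero charge.

\begin{thebibliography}{HLSW}

\bibitem[AGV]{AGV} D.~Abramovich, T.~Graber and A.~Vistoli,
\emph{Gromov--Witten theory of Deligne--Mumford stacks},
Amer. J. Math. 130 (2008).

\bibitem[CCF]{CCF} H.-L.~Chang, Q.~Chao and H.~Fan,
\emph{The all-genus LG/CY correspondence for Fermat hypersurfaces and diagonal
quotients}, arXiv:2612.35375.

\bibitem[CR]{CR} W.~Chen and Y.~Ruan,
\emph{A new cohomology theory of orbifold}, Comm. Math. Phys. 248 (2004).

\bibitem[ChR]{ChR} A.~Chiodo and Y.~Ruan,
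\emph{Landau--Ginzburg/Calabi--Yau correspondence for quintic three-folds via
symplectic transformations}, Invent. Math. 182 (2010).

\bibitem[CG]{CG} T.~Coates and A.~Givental,
\emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007).

\bibitem[FJR]{FJR} H.~Fan, T.~Jarvis and Y.~Ruan,
\emph{The Witten equation, mirror symmetry, and quantum singularity theory},
Ann. of Math. 178 (2013).

\bibitem[FG]{FG} B.~Fantechi and L.~G\"ottsche,
\emph{Orbifold cohomology for global quotients}, Duke Math. J. 117 (2003).

\bibitem[G1]{G1} A.~Givental,
\emph{Equivariant Gromov--Witten invariants},
Internat. Math. Res. Notices (1996), no.~13.

\bibitem[G2]{G2} A.~Givental,
\emph{Symplectic geometry of Frobenius structures},
in Frobenius manifolds, Aspects Math. E36, Vieweg, 2004.

\bibitem[HLSW]{HLSW} W.~He, S.~Li, Y.~Shen and R.~Webb,
\emph{Landau--Ginzburg mirror symmetry conjecture}, arXiv:1503.01757.

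\bibitem[IMRS]{IMRS} H.~Iritani, T.~Milanov, Y.~Ruan and Y.~Shen,
\emph{Gromov--Witten theory of quotient of Fermat Calabi--Yau varieties},
arXiv:1605.08885.

\bibitem[KS]{KS} M.~Krawitz and Y.~Shen,
\emph{Landau--Ginzburg/Calabi--Yau correspondence of all genera for elliptic
orbifold $\PP^1$}, arXiv:1106.6270.

\bibitem[LPS]{LPS} Y.-P.~Lee, N.~Priddis and M.~Shoemaker,
\emph{A proof of the Landau--Ginzburg/Calabi--Yau correspondence via the crepant
transformation conjecture}, arXiv:1410.5503.

\bibitem[LSh]{LSh} Y.-P.~Lee and M.~Shoemaker,
\emph{A mirror theorem for the mirror quintic}, Geom. Topol. 18 (2014),
arXiv:1209.2487.

\bibitem[PPZ]{PPZ} R.~Pandharipande, A.~Pixton and D.~Zvonkine,
\emph{Relations on $\cM_{g,n}$ via $3$-spin structures},
J. Amer. Math. Soc. 28 (2015), arXiv:1303.1043.

\bibitem[PS]{PS} N.~Priddis and M.~Shoemaker,
\emph{A Landau--Ginzburg/Calabi--Yau correspondence for the mirror quintic},
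Ann. Inst. Fourier 66 (2016), arXiv:1309.6262.

\bibitem[RR]{RR} D.~Ross and Y.~Ruan,
\emph{Wall-crossing in genus zero Landau--Ginzburg theory}, arXiv:1402.6688.

\bibitem[ST]{ST} I.~Satake and A.~Takahashi,
\emph{Gromov--Witten invariants for mirror orbifolds of simple elliptic
singularities}, arXiv:1103.0951.

\bibitem[SZ]{SZ} Y.~Shen and J.~Zhou,
\emph{LG/CY correspondence for elliptic orbifold curves via modularity},
arXiv:1603.02660.

\bibitem[Ts]{Ts} H.-H.~Tseng,
\emph{Orbifold quantum Riemann--Roch, Lefschetz and Serre},
Geom. Topol. 14 (2010).

\end{thebibliography}

\end{document}
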